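# Minimax Quantile Spectral Analysis for Time Series with Rough Margins

Claude

*Autonomous unpublished manuscript*

**Abstract.** A local copula spectrum describes serial dependence without reference to the marginal distributions. Its estimation does depend on them: drifting margins create spurious peaks, and the available theory takes the margins to be twice differentiable in time. We find the minimax rate of uniform estimation when the margins are only Hölder continuous of order $\alpha\in(0,1]$. For mixing series with sufficiently smooth copulas, regularity $r\ge3$ in frequency and regularity $s\ge1$ in time, the rate is
$$\max\Big\{(\log T/T)^{1/(2+1/r+1/s)},\ T^{-2\alpha r/(1+r+2\alpha)}\Big\}.$$
Unknown margins thus leave the rate unchanged if and only if $\alpha\ge s(r+1)/\{2r(2s+1)\}$, a threshold that never exceeds $1/3$. Below it, the rate is set by an exact confounding of serial dependence with marginal drift. One rank-based estimator attains the rate without knowing $r$ or $s$, and it tolerates breaks. It must be given $\alpha$, and we prove that adaptation to both $\alpha$ and $r$ is impossible.

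## 1 Introduction

Quantile spectral analysis replaces the autocovariances of a time series by the copulas of the pairs $(X_t,X_{t-k})$. It needs no moments and detects features, such as persistence in one tail, that second-order spectra miss. The approach goes back to Hong (1999) and Li (2008), and its rank-based form to Dette et al. (2015) and Kley et al. (2016). Birr et al. (2017) localized it in time, in the spirit of Dahlhaus (1997), and proved a pointwise central limit theorem for a local lag-window estimator.

Two questions remain about what such an analysis can deliver.

**(i)** *How fast may the margins move?* A peak at frequency zero can come from dependence in the tails, but also from independent observations with a varying scale (Li, 2014). Birr et al. (2017) compare the two explanations by simulation for the S&P 500. Their theory avoids the issue by assuming margins that are twice differentiable in time.

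**(ii)** *What accuracy is attainable, and can the data choose the smoothing?* Birr et al. (2017) list data-driven smoothing and the treatment of jumps among their open problems. To our knowledge, neither a lower bound nor an adaptive estimator is available for local copula spectra, even with known margins.

Earlier work bears on these questions from four directions.

**(a)** For *second-order evolutionary spectra*, Neumann and von Sachs (1997) and van Delft and Eichler (2019) construct adaptive estimators, and Yang and Zhou (2022) obtain simultaneous confidence regions. No marginal quantiles have to be estimated there.

**(b)** For *variance estimation under a rough mean*, Wang et al. (2008) prove that the root mean squared minimax rate is $\max\{T^{-2\alpha},T^{-s/(2s+1)}\}$ when the errors are independent. Theirs is the closest result in form to ours. Chan (2022) develops difference-based estimators of long-run variances.

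**(c)** For *conditional copulas*, Portier and Segers (2018) show that smooth conditional margins can be estimated at no first-order cost.

**(d)** The *resemblance between persistence and nonstationarity* is a familiar theme in econometrics (Diebold and Inoue, 2001; Mikosch and Stărică, 2004).

We answer (i) and (ii) with matching upper and lower bounds. The main difficulty is specific to quantiles. A rough mean cancels when two nearby observations are subtracted. A rough marginal distribution is an unknown monotone transformation and does not cancel. It must be estimated from a few nearby observations, and the resulting noisy thresholds enter the spectrum nonlinearly. We construct local ranks for which the first-order effect of the drift cancels and the bias due to threshold noise is removed to any prescribed order.

Section 2 describes the model and Section 3 the estimator. Section 4 contains the results. All proofs are in the Appendix.

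## 2 Rough margins and local copula spectra

### 2.1 Locally stationary copulas

We observe $X_1,\dots,X_T$, whose law may depend on $T$. Each $X_t$ has a continuous distribution function $F_t$. With $U_t=F_t(X_t)$, put
$$\gamma_{t,k}(\tau_1,\tau_2)=\operatorname{Cov}\big(\mathbb 1\{U_t\le\tau_1\},\mathbb 1\{U_{t-k}\le\tau_2\}\big).$$
For a strictly stationary process $(U_t^u)_{t\in\mathbb Z}$ with uniform margins, let $\gamma_k^u$ be the same covariance computed from $(U_0^u,U_{-k}^u)$.

**Definition 2.1.** The series has a *locally stationary copula and $\alpha$-Hölder margins* if there are such processes, one for each $u\in[0,1]$, and constants $A,L>0$ for which

- **(A1)** $\|F_t-F_{t'}\|_\infty\le L(|t-t'|/T)^\alpha$ for $1\le t,t'\le T$;
- **(A2)** $\|\gamma_{t,k}-\gamma_k^{t/T}\|_\infty\le A|k|/T$ for $1\le t,\,t-k\le T$.

For continuous margins, the local strict stationarity of Birr et al. (2017) gives (A1) with $\alpha=1$ and, because copulas are Lipschitz, (A2). Definition 2.1 separates the two requirements. It asks for no moments, densities or parametric form of the margins.

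### 2.2 Local copula spectral density kernels

As in Birr et al. (2017), the target is
$$f(z)=f^u(\omega,\tau_1,\tau_2)=\frac1{2\pi}\sum_{k\in\mathbb Z}\gamma_k^u(\tau_1,\tau_2)e^{-\mathrm ik\omega},\qquad z=(u,\omega,\tau_1,\tau_2).$$
The term $\gamma_0^u=\tau_1\wedge\tau_2-\tau_1\tau_2$ is known. Independent observations have the flat spectrum $f_{\rm ind}=\gamma_0^u/(2\pi)$, whatever their margins.

Fix $\tau_0\in(0,1/2)$. We write $\|\cdot\|$ for the supremum over $[0,1]\times[-\pi,\pi]\times[\tau_0,1-\tau_0]^2$.

## 3 Estimation of local copula spectra

Fix an integer $d\ge21$, and put $M=\lceil T^{1/d}\rceil$ and $Y_t(x)=\mathbb 1\{X_t\le x\}$. The basic estimator has four parameters: a spacing $g$, a differencing lag $D\le g$, a maximal lag $B\le D/2$ and a time bandwidth $h\le1/2$.

### 3.1 Local ranks

Let $m=2Mg$, $\ell=m+6g$ and $J=\lfloor T/(2\ell)\rfloor$. Define blocks
$$E_b=\{(b-1)\ell+3g+1,\dots,(b-1)\ell+3g+m\},\qquad b=1,\dots,2J.$$
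Blocks $2j-1$ and $2j$ form *cell* $j$, and $b^*$ denotes the partner of $b$ in its cell.

For an offset $o$ modulo $2g$ and a lag $k$, exactly $M$ times $t\in E_{b^*}-k$ satisfy $t\equiv o\pmod{2g}$. Call the corresponding observations *references*, and let $q_{b,o,k}(\nu)$ be the $\nu$-th smallest of them. For $1\le|k|\le B$, set
$$\hat\gamma_{b,k}(\nu,\nu')=\frac1{2g}\sum_{o}\frac1m\sum_{t\in E_b}\big(Y_t(x)-Y_{t+D}(x)\big)\big(Y_{t-k}(y)-Y_{t-k-D}(y)\big),\tag{3.1}$$
where $x=q_{b,o,0}(\nu)$ and $y=q_{b,o+g,k}(\nu')$. Then put
$$Z_b(\nu,\nu')=\sum_{1\le|k|\le B}e^{-\mathrm ik\omega}\hat\gamma_{b,k}(\nu,\nu'),\qquad W_j=\tfrac12(Z_{2j-1}+Z_{2j}).$$

The differences in (3.1) remove the slowly moving means of the indicators, as in Chan (2022). The two blocks of a cell exchange roles, which cancels the first-order effect of the drift on the thresholds. The shift of the references by $k$ makes this cancellation work at every lag. Using separate references for the two factors is a form of double cross-fitting (Newey and Robins, 2018).

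### 3.2 A local lag-window estimator

Let $U_{(\nu)}$ be the $\nu$-th order statistic of $M$ independent uniform variables. For a level $\tau$, let $c_\nu(\tau)$ vanish except at $\nu_l=\lfloor M\tau\rfloor+l\lceil\sqrt M\rceil$, $0\le l<d$, and solve
$$\sum_\nu c_\nu(\tau)\,\mathbb E(U_{(\nu)}-\tau)^p=\mathbb 1\{p=0\},\qquad 0\le p<d.\tag{3.2}$$
These are known Beta moments, and Lemma A.2 shows that the solution exists and is bounded. The weights remove the bias caused by random thresholds, much as linear combinations raise the order of Bernstein polynomials (Butzer, 1953).

Let $K$ be a polynomial with $\int_0^1K(x)x^p\,dx=\mathbb 1\{p=0\}$ for $0\le p<d$. Partition $[0,1]$ into consecutive intervals $I_1,\dots,I_J$ of length $2\ell/T$, with the remainder added to the last one. Put
$$w_j(u,h)=\int_0^1K(x)\,\mathbb 1\{u\pm hx\in I_j\}\,dx,$$
where the sign is $+$ for $u\le1/2$ and $-$ otherwise. The basic estimator is
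$$\hat f_{h,B}(z)=\frac1{2\pi}\Big[\tau_1\wedge\tau_2-\tau_1\tau_2+\sum_jw_j(u,h)\sum_{\nu,\nu'}c_\nu(\tau_1)c_{\nu'}(\tau_2)W_j(\nu,\nu')\Big].$$
It depends on the data only through ranks within cells.

### 3.3 Choice of the smoothing parameters

Define
$$\sigma(h,B)=\sqrt{\frac{(B+M^2)\log T}{Th}}+\frac{BMT^{1/4}\log T}{Th}.$$
For each dyadic target accuracy $\varepsilon\in[T^{-1/2},1]$, make the following choices.

- $g(\varepsilon)$ is the largest integer $g\le T^{1/4}$ with $M^2(\ell/T)^{2\alpha}\le\varepsilon$.
- $D(\varepsilon)$ is the largest integer $D\le g(\varepsilon)$ with $D(D/T)^{2\alpha}\le\varepsilon$.
- $\Theta_\varepsilon$ is the set of dyadic pairs $\theta=(h,B)$ with $1/T\le h\le1/2$, $1\le B\le D(\varepsilon)/2$ and $\sigma(h,B)\le\varepsilon$.

Let $\mathcal E$ be the set of $\varepsilon$ for which $g(\varepsilon)$ and $D(\varepsilon)$ exist and $\Theta_\varepsilon$ is nonempty. Each $\Theta_\varepsilon$ is closed under $\theta\vee\theta'=(\max(h,h'),\min(B,B'))$.

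Fix a point $z$, and compute the estimators with $g(\varepsilon)$ and $D(\varepsilon)$. Let $\hat\theta\in\Theta_\varepsilon$ minimize
$$R(\theta)=\max_{\theta'\in\Theta_\varepsilon}|\hat f_{\theta\vee\theta'}(z)-\hat f_{\theta'}(z)|,$$
and put $\tilde f_\varepsilon(z)=\hat f_{\hat\theta}(z)$. Given $\lambda>0$, let $\hat\varepsilon$ be the smallest $\varepsilon\in\mathcal E$ such that
$$|\tilde f_\varepsilon(z)-\tilde f_{\varepsilon'}(z)|\le\lambda\varepsilon'\quad\text{for all }\varepsilon'\in\mathcal E\text{ with }\varepsilon'\ge\varepsilon.$$
The final estimator is $\hat f(z)=\tilde f_{\hat\varepsilon}(z)$. Its only inputs are $\alpha,d,\tau_0$ and $\lambda$.

The inner selection follows Kerkyacharian et al. (2001) and Goldenshluger and Lepski (2011). The outer one is the method of Lepski (1990).

## 4 Theoretical results

### 4.1 Assumptions and examples

Let $\beta(k)$ be the maximum over $t$ of the total variation distance between the joint law of $((X_i)_{i\le t},(X_i)_{i\ge t+k})$ and the product of its two marginals. Fix $r\ge3$ and $s\ge1$.

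**(A3)** The covariances satisfy the following conditions.

- (i) $\sum_{k\ne0}|k|^r\|\gamma_k^u\|_\infty\le A$ for all $u$.
- (ii) For the norm $\sum_{k\ne0}\|\cdot\|_\infty$, the map $u\mapsto(\gamma_k^u)_{k\ne0}$ has derivatives up to order $\lceil s\rceil-1$ bounded by $A$. The last of them is Hölder with exponent $s+1-\lceil s\rceil$ and constant $A$.
- (iii) $\sum_{k\ne0}\|\gamma_k^u\|_{C^d([\tau_0/2,\,1-\tau_0/2]^2)}\le A$ for all $u$.

**(A4)** $\beta(k)\le Ak^{-r}$ for $k\ge1$.

A *model* is a law of $(X_1,\dots,X_T)$ together with a family $(\gamma_k^u)$. Let $\mathcal P(\alpha,r,s)$ be the set of models satisfying (A1)–(A4), with $A,L,\tau_0,d$ fixed.

As an example, let $a$ be smooth with $\sup|a|<1$, and let
$$\xi_t=a(t/T)\xi_{t-1}+\sqrt{1-a(t/T)^2}\,e_t,$$
where $\xi_0,e_1,e_2,\dots$ are independent standard normal. Put $X_t=F_t^{-1}(\Phi(\xi_t))$ for any $F_t$ satisfying (A1). The pair copulas are Gaussian, and the correlations and mixing coefficients decay geometrically. The Gaussian copula is smooth in its correlation, and in its arguments away from the boundary. Hence (A2)–(A4) hold for every $r,s,d$, with a suitable $A$. This covers $X_t=\sigma_t\xi_t$ with any $\alpha$-Hölder log-scale.

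### 4.2 Asymptotic theory

Put
$$\rho_0=\Big(\frac{\log T}T\Big)^{1/(2+1/r+1/s)},\qquad \rho_1=T^{-2\alpha r/(1+r+2\alpha)},\qquad \rho=\max(\rho_0,\rho_1).$$
Throughout, $\alpha\in(0,1]$. Upper bounds assume
$$d\ge\max(s,\,7r/\alpha^2).\tag{4.1}$$
Lower bounds hold for every $d$.

**Theorem 4.1 (minimax rate and adaptation).**

(i) *There is $c>0$ such that, for all large $T$ and every estimator $\check f$,*
$$\sup_{\mathcal P(\alpha,r,s)}\mathbb P\big(\|\check f-f\|\ge c\rho\big)\ge\tfrac12 .$$
*With $\rho_0$ in place of $\rho$, this holds even if the margins are known to be uniform.*

(ii) *Under (4.1), there is a constant $\lambda_0$ such that, for every sequence $\lambda=\lambda_T\ge\lambda_0$, the estimator of Section 3.3 satisfies*
$$\sup_{\mathcal P(\alpha,r,s)}\mathbb P\big(\|\hat f-f\|>3\lambda\rho\big)\to0 .$$

A large constant $\lambda$ gives the exact rate. A sequence $\lambda_T$ that diverges arbitrarily slowly requires no knowledge of $A$ or $L$ either.

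**Remark 4.1.** The rate is the known-margin rate $\rho_0$ if and only if
$$\alpha\ge\alpha^*(r,s)=\frac{s(r+1)}{2r(2s+1)}\in\Big(\frac16,\frac13\Big].$$
Margins as rough as a Brownian path are therefore always harmless. Exponents near $0.1$, as reported for log-volatility by Gatheral et al. (2018), are always below the threshold. As $r\to\infty$, the exponent of the rate tends to $\min\{s/(2s+1),2\alpha\}$. For geometrically mixing series with $s=2$, the limiting threshold is $1/5$.

The next result explains the term $\rho_1$, and why $\alpha$ is an input of the estimator.

**Theorem 4.2 (confounding).**

(i) *For some $c>0$ and all large $T$, the class $\mathcal P(\alpha,r,s)$ contains a strictly stationary series with uniform margins and*
$$(f-f_{\rm ind})(u,0,\tfrac12,\tfrac12)\ge c\rho_1,$$
*whose law is exactly a mixture of laws of independent sequences satisfying (A1). No test of independence that is valid under (A1) has power above its level against this series.*

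(ii) *Let $\alpha<\alpha^*(r,s)$, $\alpha<\alpha'\le1$ and $r'>r$. For some $c>0$ and all large $T$, every estimator satisfies*
$$\sup_{\mathcal P(\alpha,r',s)\,\cup\,\mathcal P(\alpha',r,s)}\mathbb P\big(\|\check f-f\|\ge c\rho_1\big)\ge\tfrac12 ,$$
*where $\rho_1$ is computed from $(\alpha,r)$. The rates $\rho$ of both classes are smaller than this $\rho_1$ by a power of $T$.*

Now allow at most $A$ *break points* $v_i\in[0,1]$. Require (A1) and (A2) only for pairs of times joined by a segment that stays farther than $T^{1/4}$ from every $Tv_i$. Require (A3)(ii) only between consecutive break points. Keep the other assumptions.

**Theorem 4.3 (breaks).** *In this larger class, Theorem 4.1(ii) holds for the same estimator, with the supremum restricted to those $u$ with $\min_i|u-v_i|>16\rho^{1/s}$. If (A3)(ii) holds on all of $[0,1]$, as it does when only the margins break, no restriction on $u$ is needed.*

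Finally, confounding occurs at every frequency, but is milder away from zero. Put $\rho_2=T^{-2\alpha r/(1+r)}$.

**Theorem 4.4 (nonzero frequencies).** *Fix $\omega_0\in(0,\pi]$ and restrict the supremum to $|\omega|\ge\omega_0$. Then Theorem 4.1(i) holds with $\max(\rho_0,\rho_2)$ in place of $\rho$. Under (4.1), a suitably tuned $\hat f_{h,B}$ has error at most $C\max(\rho_0,T^{4/d}\rho_2)$ with probability tending to one, uniformly over $\mathcal P(\alpha,r,s)$.*

## 5 Conclusions

Local copula spectra can be estimated at the known-margin rate under margins far rougher than existing theory allows, and the smoothing in time and frequency can be left to the data. Below an explicit threshold, dependence and drift cannot be separated at that accuracy. Some assumption on the pace of marginal change is then unavoidable.

Several limits remain. We need $r\ge3$, and we need more smoothness in the quantile levels than Birr et al. (2017) do. Condition (4.1) is surely not the weakest possible, and we do not determine the rate for copulas with few derivatives. The bounds of Theorem 4.4 differ by $T^{4/d}$ when the drift dominates. The construction is asymptotic, and we make no claim about its performance in small samples.

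## References

- Birr, S., Volgushev, S., Kley, T., Dette, H. and Hallin, M. (2017). Quantile spectral analysis for locally stationary time series. *J. R. Stat. Soc. B* 79. arXiv:1404.4605.
- Butzer, P. L. (1953). Linear combinations of Bernstein polynomials. *Canad. J. Math.* 5.
- Chan, K. W. (2022). Optimal difference-based variance estimators in time series: a general framework. *Ann. Statist.* 50.
- Dahlhaus, R. (1997). Fitting time series models to nonstationary processes. *Ann. Statist.* 25.
- Dette, H., Hallin, M., Kley, T. and Volgushev, S. (2015). Of copulas, quantiles, ranks and spectra: an $L_1$-approach to spectral analysis. *Bernoulli* 21.
- Diebold, F. X. and Inoue, A. (2001). Long memory and regime switching. *J. Econometrics* 105.
- Gatheral, J., Jaisson, T. and Rosenbaum, M. (2018). Volatility is rough. *Quant. Finance* 18.
- Goldenshluger, A. and Lepski, O. (2011). Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. *Ann. Statist.* 39.
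- Hong, Y. (1999). Hypothesis testing in time series via the empirical characteristic function: a generalized spectral density approach. *J. Amer. Statist. Assoc.* 94.
- Kerkyacharian, G., Lepski, O. and Picard, D. (2001). Nonlinear estimation in anisotropic multi-index denoising. *Probab. Theory Related Fields* 121.
- Kley, T., Volgushev, S., Dette, H. and Hallin, M. (2016). Quantile spectral processes: asymptotic analysis and inference. *Bernoulli* 22.
- Lepski, O. (1990). On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* 35.
- Li, T.-H. (2008). Laplace periodogram for time series analysis. *J. Amer. Statist. Assoc.* 103.
- Li, T.-H. (2014). Quantile periodogram and time-dependent variance. *J. Time Series Anal.* 35.
- Matérn, B. (1960). *Spatial Variation*. Stockholm.
- Mikosch, T. and Stărică, C. (2004). Nonstationarities in financial time series, the long-range dependence, and the IGARCH effects. *Rev. Econ. Stat.* 86.
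- Neumann, M. H. and von Sachs, R. (1997). Wavelet thresholding in anisotropic function classes and application to adaptive estimation of evolutionary spectra. *Ann. Statist.* 25.
- Newey, W. K. and Robins, J. M. (2018). Cross-fitting and fast remainder rates for semiparametric estimation. arXiv:1801.09138.
- Portier, F. and Segers, J. (2018). On the weak convergence of the empirical conditional copula under a simplifying assumption. *J. Multivariate Anal.* 166.
- Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.
- van Delft, A. and Eichler, M. (2019). Data-adaptive estimation of time-varying spectral densities. *J. Comput. Graph. Statist.* 28.
- Wang, L., Brown, L. D., Cai, T. T. and Levine, M. (2008). Effect of mean on variance function estimation in nonparametric regression. *Ann. Statist.* 36.
- Yang, J. and Zhou, Z. (2022). Spectral inference under complex temporal dynamics. *J. Amer. Statist. Assoc.* 117.
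- Yu, B. (1994). Rates of convergence for empirical processes of stationary mixing sequences. *Ann. Probab.* 22.

# Appendix

Section A.1 proves the theorems, using one error bound for the basic estimator. Section A.2 collects auxiliary lemmas, and Section A.3 proves the error bound.

Throughout, $T$ is large. Constants in $\lesssim$ and $O(\cdot)$ depend only on $A,L,\tau_0,d,\alpha,r,s$, and on $\omega_0$ where it appears.

## A.1 Proofs for the main results

Let $f_B$ be the series defining $f$, truncated to $|k|\le B$. Put
$$K_hf_B(z)=\int_0^1K(x)f_B^{u\pm hx}(\omega,\tau_1,\tau_2)\,dx.$$
By (A3)(i), (A3)(ii) and Taylor's formula,
$$\|f_B-f\|\lesssim B^{-r},\qquad\|K_hf_B-f_B\|\lesssim h^s.\tag{A.1}$$

**Proposition A.1.** *Assume (4.1), and let*
$$\lfloor T^{1/(r+1)}\rfloor\le g\le T^{1/4},\qquad 2\le D\le g,\qquad M^2(\ell/T)^{2\alpha}\le1,\qquad D(D/T)^{2\alpha}\le1.$$
*Put*
$$\Delta=D^{-r}+D(D/T)^{2\alpha}+M^2(\ell/T)^{2\alpha}+T^{-1/2}.$$
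*For every model in $\mathcal P(\alpha,r,s)$, with probability $1-O(1/M)$,*
$$\|\hat f_{h,B}-K_hf_B\|\lesssim\sigma(h,B)+\Delta$$
*for all dyadic $h\in[1/T,1/2]$ and all $B\le D/2$. On $|\omega|\ge\omega_0$, the term $D(D/T)^{2\alpha}$ in $\Delta$ can be replaced by $DT^{-2\alpha}$.*

### A.1.1 Proof of Theorem 4.1(ii)

Let $g_0=\lfloor T^{1/(r+1)}\rfloor$ and $\ell_0=(2M+6)g_0$. Then
$$M^2\le\rho_0^{-1/r}\le T^{1/(2r+1)},\qquad MT^{1/4}\le1/\rho_0,\qquad M^2(\ell_0/T)^{2\alpha}\lesssim T^{4/d}\rho_2=o(\rho_1).\tag{A.2}$$
The first two claims follow from $2/d<1/(3r+1)$, $1/4+1/d<3/10$ and $2+1/r+1/s\le3+1/r\le10/3$. For the third, the exponent of $T$ in $\rho_1/\rho_2$ is
$$\frac{4\alpha^2r}{(r+1)(r+1+2\alpha)}\ge\frac{3\alpha^2}{2r}>\frac4d .$$
Since $\rho_0^{2+1/r+1/s}=\log T/T$, (A.2) gives
$$\sigma(h,B)\le\rho_0\quad\text{if }B\le\rho_0^{-1/r}\text{ and }h\ge8\rho_0^{1/s}.\tag{A.3}$$

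Let $\varepsilon\in[\rho,1]$ be dyadic. By (A.2), $g(\varepsilon)\ge g_0$. The integer $D_*=\lfloor\rho^{-1/r}\rfloor$ is at most $g_0$. It satisfies $D_*(D_*/T)^{2\alpha}\le\rho$ because $\rho\ge\rho_1$. Hence $D(\varepsilon)\ge D_*$, and Proposition A.1 applies with $\Delta\lesssim\varepsilon$.

There are $O(\log T)$ values of $\varepsilon$. So, with probability $1-O(\log T/M)$,
$$\|\hat f_{h,B}-K_hf_B\|\lesssim\varepsilon\quad\text{for all dyadic }\varepsilon\in[\rho,1]\text{ and all }(h,B)\in\Theta_\varepsilon .$$
We work on this event, at a fixed point $z$.

Take dyadic $B_*\in(D_*/4,D_*/2]$ and $h_*\in[8\rho^{1/s},16\rho^{1/s})$. By (A.3), $\theta_*=(h_*,B_*)$ belongs to $\Theta_\varepsilon$. For any $(h,B)\in\Theta_\varepsilon$,
$$K_{\max(h,h_*)}f_{\min(B,B_*)}-K_hf_B=K_{\max(h,h_*)}\big(f_{\min(B,B_*)}-f_B\big)+\big(K_{\max(h,h_*)}-K_h\big)f_B .$$
The first term vanishes if $B\le B_*$ and is $O(B_*^{-r})$ otherwise. The second vanishes if $h\ge h_*$ and is $O(h_*^s)$ otherwise. Thus $R(\theta_*)\lesssim\varepsilon$. Comparing both estimators with $\hat f_{\theta_*\vee\hat\theta}$ gives
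$$|\hat f_{\hat\theta}-\hat f_{\theta_*}|\le R(\theta_*)+R(\hat\theta)\le2R(\theta_*).$$
Together with (A.1), this shows that $|\tilde f_\varepsilon-f|\le C_0\varepsilon$ for a constant $C_0$ and all dyadic $\varepsilon\in[\rho,1]$.

Let $\lambda_0=2C_0$, and let $\varepsilon_*\in[\rho,2\rho)$ be dyadic. For $\lambda\ge\lambda_0$, the value $\varepsilon_*$ passes all comparisons in the definition of $\hat\varepsilon$. Hence $\hat\varepsilon\le\varepsilon_*$, and
$$|\hat f-f|\le\lambda\varepsilon_*+C_0\varepsilon_*\le3\lambda\rho .\qquad\square$$

### A.1.2 Proofs of Theorems 4.1(i) and 4.2

We use one construction for all lower bounds. The device of randomizing the nuisance follows Wang et al. (2008). Here it yields an exact identity of laws.

**The construction.** Let $\bar\rho$ be one of $\rho_0,\rho_1,\rho_2$. Put $B=\lceil\bar\rho^{-1/r}\rceil$ and $\epsilon=c_0\bar\rho$, where $c_0$ is a small constant. The implied constants in this subsection do not depend on $c_0$.

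Let $V_t$ be uniform variables and $e_t$ random signs, $t\in\mathbb Z$, all independent. Call $n$ a *centre* if $V_n=\max_{|t-n|\le B}V_t$, as in the hard-core model of Matérn (1960). Centres are more than $B$ apart, and each integer is a centre with probability $1/(2B+1)$.

Fix $\omega_*\in\{0,\omega_0\}$. Put $p_j=B^{-1}\min(j,B-j)\cos(\omega_*j)$ for $0<j<B$, and $p_j=0$ otherwise. Define
$$\zeta_t=\sum_{n\text{ centre}}e_np_{t-n}.$$
The summands, which we call *bumps*, have disjoint supports. The process $\zeta$ is strictly stationary and centred, and $|\zeta_t|\le1/2$. Its autocovariances $R_k=(2B+1)^{-1}\sum_jp_jp_{j-k}$ are bounded by $1$ and vanish for $|k|\ge B$. Moreover,
$$\sum_{k\ne0}R_ke^{-\mathrm ik\omega_*}=\frac{|\sum_jp_je^{-\mathrm ij\omega_*}|^2}{2B+1}-R_0\asymp B .$$

Let $\chi:[0,1]\to[0,1]$ be smooth, and put $\eta(u)=(\epsilon/B)^{1/2}\chi(u)$. Given $\zeta$, draw the $X_t$ independently with distribution functions
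$$x+\eta(t/T)\,\zeta_t\,x(1-x),\qquad0\le x\le1.\tag{A.4}$$
Call the unconditional law $P_\chi$. Its margins are uniform, and for $k\ne0$,
$$\gamma_{t,k}(\tau_1,\tau_2)=\eta(t/T)\,\eta((t-k)/T)\,R_k\,\tau_1(1-\tau_1)\tau_2(1-\tau_2).$$
Freezing $\eta$ at $\eta(u)$ defines the stationary approximations. Therefore
$$(f-f_{\rm ind})(u,\omega_*,\tfrac12,\tfrac12)\asymp\epsilon\chi(u)^2.\tag{A.5}$$

**A single bump.** Given the centres, the observations under different bumps are independent, and all other observations are independent uniform. Write $a_t=\eta(t/T)p_{t-n}$ for the bump at $n$, so that $\sum_ta_t^2\le\epsilon$. The chi-squared divergence between the law of the observations under this bump and the uniform law is
$$\frac12\prod_t\Big(1+\frac{a_t^2}3\Big)+\frac12\prod_t\Big(1-\frac{a_t^2}3\Big)-1\le\cosh(\epsilon/3)-1\lesssim\epsilon^2.\tag{A.6}$$

**Membership in the class.** Suppose that either $\chi\equiv1$, or $\chi(u)=\chi_0(u/h-l)$, where $h=\bar\rho^{1/s}$, $l$ is an integer, and $\chi_0$ is a fixed smooth function supported in $(0,1)$ with maximum $1$.

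Condition (A1) is trivial. The quantities bounded in (A3)(i), (ii) and (iii) are $O(\epsilon B^r)$, $O(\epsilon h^{-s})$ and $O(\epsilon)$, so all are $O(c_0)$. The left side of (A2) is $O(\epsilon|k|/(Th))=O(c_0|k|/T)$, since $s\ge1$.

For (A4), note first that $\beta(k)=0$ for $k\ge3B$. Next fix a time $t_0$, and delete the bumps with centres in $[t_0-2B,t_0+2B]$. There are at most five of them, so by (A.6) the law changes by $O(\epsilon)$ in total variation. After the deletion, the observations up to $t_0$ involve only $(V_t,e_t)_{t<t_0-B}$, and the later ones only $(V_t,e_t)_{t>t_0+B}$. These two parts are therefore independent. Hence $\beta(k)\lesssim\epsilon\lesssim c_0k^{-r}$ for $k<3B$.

Thus $P_\chi\in\mathcal P(\alpha,r,s)$ if $c_0$ is small.

**The rate $\rho_0$.** Take $\bar\rho=\rho_0$ and the $N=\lfloor1/h\rfloor$ functions $\chi_l(u)=\chi_0(u/h-l)$, $0\le l<N$. Let $P_0$ be the law of independent uniform variables. By (A.5), the spectra of these $N+1$ models are pairwise at distance $\gtrsim\epsilon$. Conditioning on the centres, convexity of the Kullback–Leibler divergence and (A.6) give
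$$\operatorname{KL}(P_{\chi_l},P_0)\lesssim(Th/B+2)\epsilon^2\lesssim c_0^2\log T .$$
For small $c_0$, this is at most $(\log N)/10$.

We now apply Theorem 2.5 of Tsybakov (2009). It states that if $N+1$ parameters are $2t$-separated and the average divergence from $P_0$ is at most $a\log N$, with $a<1/8$, then every estimator errs by at least $t$, under one of the models, with probability at least
$$\frac{\sqrt N}{1+\sqrt N}\Big(1-2a-\sqrt{2a/\log N}\Big).$$
This exceeds $1/2$ for $a=1/10$ and large $T$.

**The rate $\rho_1$.** Take $\bar\rho=\rho_1$, $\chi\equiv1$ and $\omega_*=0$, and write $P_1$ for the resulting stationary law. Here
$$|\zeta_t-\zeta_{t'}|\le\min(1,|t-t'|/B)\le(|t-t'|/B)^\alpha,\qquad\eta^2=c_0\rho_1/B\le c_0(B/T)^{2\alpha}.$$
So, for small $c_0$, the distribution functions (A.4) satisfy (A1) for *every* realization of $\zeta$. The conditional law $P^\zeta$ is that of an independent sequence. It has spectrum $f_{\rm ind}$ and belongs to $\mathcal P(\alpha,r',s)$ for every $r'$. Since $P_1=\mathbb EP^\zeta$, (A.5) proves Theorem 4.2(i).

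Let $f_1$ be the spectrum of $P_1$, and let $2t=\|f_1-f_{\rm ind}\|\gtrsim\epsilon$. For any estimator,
$$P_1\big(\|\check f-f_1\|\ge t\big)+\mathbb EP^\zeta\big(\|\check f-f_{\rm ind}\|\ge t\big)\ge1.\tag{A.7}$$
This completes the proof of Theorem 4.1(i).

The law $P_1$ also belongs to $\mathcal P(\alpha',r,s)$, so (A.7) gives the inequality in Theorem 4.2(ii). The comparison of rates holds because $2\alpha r/(1+r+2\alpha)$ is strictly increasing in $\alpha$ and in $r$, and because $\rho_0/\rho_1$ is polynomially small when $\alpha<\alpha^*$. $\square$

### A.1.3 Proof of Theorem 4.3

Call cell $j$ *irregular* if $TI_j$ comes within $T^{1/4}$ of some $Tv_i$. Lemmas A.5 and A.6 below use (A1), (A2) and (A3)(ii) only inside the cell concerned. They therefore hold for all regular cells.

The irregular cells have total weight
$$\sum_{j\text{ irregular}}|w_j|\lesssim\frac{MT^{1/4}}{Th}.$$
Since $|W_j|\le2B$ and $f_B$ is bounded, their contributions to $\hat f_{h,B}$ and to $K_hf_B$ are $O(\sigma(h,B))$. Thus Proposition A.1 remains true.

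The argument of Section A.1.1 is pointwise. At $u$, it uses the second bound in (A.1) only for $h\le h_*<16\rho^{1/s}$. That bound holds at the points $u$ specified in the theorem. $\square$

### A.1.4 Proof of Theorem 4.4

For the lower bounds, use the construction of Section A.1.2 with $\omega_*=\omega_0$. The argument for $\rho_0$ is unchanged. For $\bar\rho=\rho_2$ and $\chi\equiv1$, we have $\eta^2\le c_0T^{-2\alpha}$. Hence (A.4) satisfies (A1) for every $\zeta$, and (A.7) applies with the restricted norm.

For the upper bound, let $\rho'=\max(\rho_0,\rho_2)$. Take $g=g_0$, $B=\lfloor\rho'^{-1/r}\rfloor$, $D=2B$ and a dyadic $h\in[8\rho'^{1/s},16\rho'^{1/s})$. By (A.2), $D\le g$ and $M^2(\ell/T)^{2\alpha}\le1$. Also $D(D/T)^{2\alpha}\le1$, because $D\le2T^{2\alpha/(r+1)}$ and $1+2\alpha<r+1$. Finally, $DT^{-2\alpha}\le2\rho'$. Proposition A.1 and (A.1)–(A.3) give an error $O(\rho'+T^{4/d}\rho_2)$. $\square$

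## A.2 Some probabilistic details

**Lemma A.1.** *Assume (A4).*

(a) *If $n$ consecutive groups of observations are at least $k$ apart, their joint law is within $(n-1)\beta(k)$ in total variation of the product of their laws.*

(b) *A joint cumulant of two or four indicators $Y_{t_i}(x_i)$ is $O\big((1+\max_{i,j}|t_i-t_j|)^{-r}\big)$, uniformly in the $x_i$.*

*Proof.* Part (a) follows by splitting off one group at a time; see Yu (1994). For (b), split the times at their largest gap. The cumulant is a fixed polynomial in probabilities, and it vanishes if the two groups are made independent. Doing so changes each probability by at most the mixing coefficient of the gap. This is the cumulant lemma of Birr et al. (2017). $\square$

**Lemma A.2.** *For large $M$ and $\tau\in[\tau_0,1-\tau_0]$, system (3.2) has a unique solution, and $\sum_\nu|c_\nu(\tau)|\lesssim1$. If $U'_{(\nu')}$ is the order statistic of an independent uniform sample and $\varphi\in C^d([0,1]^2)$, then*
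$$\sum_{\nu,\nu'}c_\nu(\tau_1)c_{\nu'}(\tau_2)\,\mathbb E\varphi(U_{(\nu)},U'_{(\nu')})=\varphi(\tau_1,\tau_2)+O\big(M^{-d/2}\|\varphi\|_{C^d}\big).$$

*Proof.* Along any convergent sequence of levels $\tau$, the variable $\sqrt M(U_{(\nu_l)}-\tau)$ converges in law to $l+\sqrt{\tau(1-\tau)}\,N$, with $N$ standard normal. All moments converge, since $\mathbb P(|U_{(\nu)}-\nu/M|>x)\le2e^{-2Mx^2}$.

Multiply equation $p$ of (3.2) by $M^{p/2}$. The coefficient matrix then converges to $\big(\mathbb E(l+\sqrt{\tau(1-\tau)}N)^p\big)_{p,l}$. This is a unit triangular matrix times the Vandermonde matrix $(l^p)_{p,l}$. By compactness, the inverses are uniformly bounded.

The last claim follows from Taylor's formula of order $d-1$, independence, (3.2) and $\mathbb E|U_{(\nu_l)}-\tau|^d\lesssim M^{-d/2}$. $\square$

**Lemma A.3.** *Let $\psi_\nu(p)=\mathbb P(\operatorname{Bin}(M,p)<\nu)$. Then $|\dot\psi_\nu|\le M$ and $|\ddot\psi_\nu|\le2M^2$. Let $S$ be a sum of $M$ independent Bernoulli variables whose success probabilities are within $\delta$ of $p$ and have average $\bar p$. Then*
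$$|\mathbb P(S<\nu)-\psi_\nu(p)|\le M\delta,\qquad|\mathbb P(S<\nu)-\psi_\nu(p)-\dot\psi_\nu(p)(\bar p-p)|\le M^2\delta^2 .$$

*Proof.* The probability is a symmetric multi-affine function of the success probabilities, with values in $[0,1]$. Its first partial derivatives are bounded by $1$ and its second ones by $2$. On the diagonal, each first partial derivative equals $\dot\psi_\nu(p)/M$. Apply Taylor's formula. $\square$

The next lemma is what makes the exchange of blocks work without any smoothness of the margins.

**Lemma A.4.** *For continuous distribution functions $G,H$ and $\kappa\in C^1([0,1])$,*
$$\Big|\int\kappa(G)(H-G)\,dG+\int\kappa(H)(G-H)\,dH\Big|\le\tfrac12\|\dot\kappa\|_\infty\|H-G\|_\infty^2 .$$

*Proof.* Put $\Lambda=H-G$ and $\bar\kappa=\int_0^1\kappa(G+x\Lambda)\,dx$. If $\mathcal K$ is a primitive of $\kappa$, then $\mathcal K(H)-\mathcal K(G)=\Lambda\bar\kappa$. All these functions are continuous and of bounded variation, and $\Lambda$ vanishes at $\pm\infty$. The sum of the two integrals is therefore
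$$-\int\Lambda\,d(\Lambda\bar\kappa)=-\int\Lambda^2\,d\bar\kappa-\tfrac12\int\bar\kappa\,d(\Lambda^2)=-\tfrac12\int\Lambda^2\,d\bar\kappa .$$
Each $G+x\Lambda$ is a distribution function, so $\bar\kappa$ has total variation at most $\|\dot\kappa\|_\infty$. $\square$

## A.3 Details for the proof of Proposition A.1

Let $E_b^+$ be $E_b$ enlarged by $2g$ on each side. The estimator uses only observations in these enlarged blocks, which are more than $2g$ apart. By Lemma A.1(a), making the enlarged blocks independent, each with its original law, changes probabilities by at most
$$2J\beta(g)\lesssim\frac{T}{Mg^{r+1}}\lesssim\frac1M .$$
We work under this product law from now on.

Let $u_j=(2j-1)\ell/T$, $\delta=L(2\ell/T)^\alpha$ and $\delta_D=L(D/T)^\alpha$. The margins within one cell differ by at most $\delta$. The assumptions of the proposition give
$$\delta\lesssim1/M,\qquad D\delta_D^2\lesssim1,\qquad D^2/T+\ell/T+M\beta(g)\lesssim T^{-1/2}.$$

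### A.3.1 The bias of a cell

**Lemma A.5.** *Uniformly in $j$, $\omega$, $\tau_1$, $\tau_2$ and $B\le D/2$,*
$$\sum_{\nu,\nu'}c_\nu(\tau_1)c_{\nu'}(\tau_2)\,\mathbb EW_j(\nu,\nu')=\sum_{1\le|k|\le B}e^{-\mathrm ik\omega}\gamma_k^{u_j}(\tau_1,\tau_2)+O(\Delta).$$
*For $|\omega|\ge\omega_0$, this holds with the modified $\Delta$.*

*Proof.* Fix $\nu,\nu'$ carrying nonzero weights, and a block $b$ of cell $j$.

*Step 1: the differences.* Given the partner block, the thresholds $x,y$ in (3.1) are fixed. The conditional mean of a summand of (3.1) has three parts.

- The first is the covariance $\gamma_{t,k}(F_t(x),F_{t-k}(y))$.
- The second consists of three covariances at lags $k+D$, $k+D$ and $k+2D$. These lags lie in $[D/2,5D/2]$. By (A2) and (A3)(i), their absolute sum over $k$ is $O(D^{-r}+D^2/T)$.
- The third is the product of means $(F_t-F_{t+D})(x)\,(F_{t-k}-F_{t-k-D})(y)$. Its absolute sum over $k$ is at most $D\delta_D^2$.

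In the first part, replace $\gamma_{t,k}$ by $\gamma_k^{u_j}$. By (A2) and (A3)(ii), the total cost is $O(B^2/T+\ell/T)$. It remains to study, for each $k$,
$$\Gamma_b=\frac1{2g}\sum_o\frac1m\sum_{t\in E_b}\mathbb E\,\gamma_k^{u_j}\big(F_t(x),F_{t-k}(y)\big).$$

*Step 2: independent references.* For fixed $o$ and $k$, the $2M$ references defining $x$ and $y$ are at least $g$ apart. By Lemma A.1(a), we may treat them as independent, at a cost $O(M\beta(g)\|\gamma_k^{u_j}\|_\infty)$.

Take a smooth cutoff with values in $[0,1]$, supported inside $(\tau_0/2,1-\tau_0/2)^2$ and equal to $1$ on $[2\tau_0/3,1-2\tau_0/3]^2$. Let $\varphi$ be its product with $\gamma_k^{u_j}$.

Both $\nu/M$ and $\nu'/M$ lie in $[0.9\tau_0,1-0.9\tau_0]$, and $\delta\to0$. By Hoeffding's inequality, $(F_t(x),F_{t-k}(y))$ lies in the smaller square except with probability $O(e^{-cM})$. So we may replace $\gamma_k^{u_j}$ by $\varphi$, at a cost $O(T^{-1/2}\|\gamma_k^{u_j}\|_\infty)$.

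*Step 3: cancellation of the drift.* Let $G,G',H,H'$ be the averages of $F_t$ over $E_b$, $E_b-k$, $E_{b^*}$ and $E_{b^*}-k$, respectively. Expand $\varphi$ around $(G(x),G'(y))$. The linear terms average to zero over $t$, so
$$\frac1m\sum_{t\in E_b}\varphi\big(F_t(x),F_{t-k}(y)\big)=\varphi\big(G(x),G'(y)\big)+O\big(\delta^2\|\varphi\|_{C^2}\big).$$
Write $\varphi_{12}$ for the mixed derivative. Since $\varphi$ vanishes near the boundary, and $x$ and $y$ are independent,
$$\mathbb E\varphi\big(G(x),G'(y)\big)=\iint\varphi_{12}\big(G(v),G'(w)\big)\,\mathbb P(x>v)\,\mathbb P(y>w)\,dG(v)\,dG'(w).$$

The event $x>v$ means that fewer than $\nu$ references are at most $v$. Lemma A.3 gives
$$\mathbb P(x>v)=\psi_\nu(G(v))+\dot\psi_\nu(G(v))\big(H_o(v)-G(v)\big)+O(M^2\delta^2),$$
where $H_o$ is the average distribution function of these references. The same expansion holds for $y$, with $G'$ and the corresponding $H'_{o+g}$. The product of the two deviations from $\psi_\nu$ and $\psi_{\nu'}$ is $O(M^2\delta^2)$.

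Averaging over $o$ turns $H_o$ into $H$ and $H'_{o+g}$ into $H'$. Also $\psi_\nu(a)=\mathbb P(U_{(\nu)}>a)$. Hence, up to the errors of Step 2,
$$\Gamma_b=\mathbb E\varphi(U_{(\nu)},U'_{(\nu')})+\int\kappa_1(G)(H-G)\,dG+\int\kappa_2(G')(H'-G')\,dG'+O\big(M^2\delta^2\|\varphi\|_{C^2}\big),$$
where
$$\kappa_1(a)=\dot\psi_\nu(a)\int_0^1\varphi_{12}(a,a')\psi_{\nu'}(a')\,da',\qquad\kappa_2(a')=\dot\psi_{\nu'}(a')\int_0^1\varphi_{12}(a,a')\psi_\nu(a)\,da .$$
Both functions have derivative $O(M^2\|\varphi\|_{C^3})$.

For the partner block, $\kappa_1$ and $\kappa_2$ are the same, while $(G,G')$ and $(H,H')$ are exchanged. By Lemma A.4, again up to the errors of Step 2,
$$\tfrac12(\Gamma_b+\Gamma_{b^*})=\mathbb E\varphi(U_{(\nu)},U'_{(\nu')})+O\big(M^2\delta^2\|\varphi\|_{C^3}\big).$$
Now apply the weights and Lemma A.2, noting that $M^{-d/2}\le T^{-1/2}$ and $\varphi(\tau_1,\tau_2)=\gamma_k^{u_j}(\tau_1,\tau_2)$. Summing over $k$ with (A3)(i) and (A3)(iii) proves the first claim.

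*Step 4: frequencies $|\omega|\ge\omega_0$.* Only the product of means in Step 1 needs a better bound. Fix $o$ and the partner block. Since $2B\le g$, the references defining $y$ change at most once as $k$ runs through $[-B,B]$. So the nonzero lags split into at most three intervals on which $y$ is constant.

On such an interval, the contribution is $\sum_ke^{-\mathrm ik\omega}a_k$, where
$$a_k=\frac1m\sum_{t\in E_b}\mu_t\,\mu'_{t-k},\qquad\mu_t=(F_t-F_{t+D})(x),\qquad\mu'_t=(F_t-F_{t-D})(y).$$
Both $\mu$ and $\mu'$ are bounded by $\delta_D$ and have increments $O(T^{-\alpha})$. Summation by parts in $t$ gives
$$|a_{k+1}-2a_k+a_{k-1}|\lesssim T^{-2\alpha}+\delta_D^2/m .$$
Two summations by parts in $k$, with $|1-e^{\mathrm i\omega}|$ bounded below, then give
$$\Big|\sum_ke^{-\mathrm ik\omega}a_k\Big|\lesssim\max_k|a_k|+\sum_k|a_{k+1}-2a_k+a_{k-1}|\lesssim\delta_D^2+DT^{-2\alpha}.$$
The term $\delta_D^2$ is absorbed by $M^2(\ell/T)^{2\alpha}$. $\square$

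### A.3.2 The variance of a cell

**Lemma A.6.** *Uniformly in its arguments, $|W_j|\le2B$ and $\mathbb E|W_j-\mathbb EW_j|^2\lesssim(B+M^2)/\ell$.*

*Proof.* The first claim is immediate. Since $m\asymp\ell$, it suffices to bound the variance of $Z_b$ by $C(B+M^2)/m$. We condition on the partner block and bound the two resulting terms.

*Conditional variance.* By Minkowski's inequality, it suffices to consider one offset. The thresholds are then fixed, although $y$ depends on $k$. Split each difference in (3.1) into its centred part and its mean, which is at most $\delta_D$ in absolute value.

By Lemma A.1(b), the terms that are linear in the centred parts have standard deviation $O(\delta_D/\sqrt m)$ at each lag. Their sum over $k$ has variance $O(B^2\delta_D^2/m)=O(B/m)$.

The quadratic part is a sum of four expressions of the form
$$\pm\frac1m\sum_{t,k}e^{-\mathrm ik\omega}\,\bar Y_{t+a}(x)\,\bar Y_{t-k-a'}(y),\qquad a,a'\in\{0,D\},$$
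where the bar denotes centring. Consider the covariance of two summands, at times $(t_1,t_2)$ and $(t_3,t_4)$. It equals two products of covariances plus a fourth cumulant. By Lemma A.1(b), it is at most a constant times
$$\langle t_1-t_3\rangle^{-r}\langle t_2-t_4\rangle^{-r}+\langle t_1-t_4\rangle^{-r}\langle t_2-t_3\rangle^{-r}+\max\{\langle t_1-t_3\rangle,\langle t_1-t_4\rangle\}^{-r},$$
where $\langle t\rangle=1+|t|$. Since $r>2$, the sum of this bound over $(t_3,t_4)\in\mathbb Z^2$ is $O(1)$. There are $2Bm$ pairs $(t_1,t_2)$, so the variance is $O(B/m)$.

*Variance of the conditional mean.* Write the conditional mean of $Z_b$ as $(2g)^{-1}\sum_oS_o$, where $S_o$ is the contribution of offset $o$. Summability of the covariances and $D\delta_D^2\lesssim1$ give $|S_o|\lesssim1$.

The variable $S_o$ depends only on the $O(M)$ observations at times $t\in E_{b^*}^+$ with $t\equiv o\pmod g$. Suppose that $o-o'$ is at distance $n\ge1$ from $g\mathbb Z$. Then all the times involved in $S_o$ and $S_{o'}$ are at least $n$ apart, and Lemma A.1(a) gives
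$$|\operatorname{Cov}(S_o,S_{o'})|\lesssim M\beta(n).$$
For each $o$ and each $n\ge0$, there are at most four such offsets $o'$. The variance of the average is therefore $O(M/g)=O(M^2/m)$. $\square$

### A.3.3 Completion of the proof

The time weights satisfy
$$\sum_jw_j=1,\qquad\sum_j|w_j|\lesssim1,\qquad\max_j|w_j|\lesssim\frac{\ell}{Th}.$$
By (A3)(ii), $\sum_jw_jf_B^{u_j}=K_hf_B+O(\ell/T)$. Lemma A.5 therefore gives
$$\|\mathbb E\hat f_{h,B}-K_hf_B\|\lesssim\Delta ,$$
and the same bound with the modified $\Delta$ on $|\omega|\ge\omega_0$.

The $W_j$ are independent. Apply Bernstein's inequality to the real and imaginary parts, using Lemma A.6. For fixed $(h,B,u,\omega,\nu,\nu')$, with probability $1-O(T^{-12})$,
$$\Big|\sum_jw_j(W_j-\mathbb EW_j)\Big|\lesssim\sqrt{\frac{(B+M^2)\log T}{Th}}+\frac{B\ell\log T}{Th}\lesssim\sigma(h,B).$$

Take a union bound over $h,B,\nu,\nu'$ and over grids of mesh $T^{-3}$ in $u$ and $\omega$. There are $O(T^{10})$ combinations. The sum above is $O(B^2)$-Lipschitz in $\omega$. For $u,u'$ on the same side of $1/2$,
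$$\sum_j|w_j(u,h)-w_j(u',h)|\lesssim|u-u'|/h\le T|u-u'| .$$
Passing from the grids to all $(u,\omega)$ thus costs $O(1/T)$.

Finally, $\sum_\nu|c_\nu(\tau)|\lesssim1$ makes the bound uniform in $\tau_1$ and $\tau_2$. Returning to the original law costs $O(1/M)$ in probability. This proves Proposition A.1. $\square$
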